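\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage[left=3cm,top=3cm,right=3cm,bottom=3cm]{geometry}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\RT}{\textup{\textbf{RT}}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[On the Ramsey-Tur\'an exponent]{On the Ramsey-Tur\'an exponent for polynomially small $s$-independence number}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $\RT_s(n,K_t,f)$ be the largest number of edges in a $K_t$-free graph on $n$ vertices in which every set of at least $f$ vertices contains a copy of $K_s$. Work of Sudakov and of Bennett and Dudek, based on dependent random choice, gives $\RT_s(n,K_{s+r},n^{1-\eps})\le n^{2-\Omega(\eps^2)}$ for fixed $2\le r\le s$. The constructions of Bennett and Dudek lose a term linear in $\eps$, and they asked whether these are nearly optimal. We show that it is the upper bound that is correct: $\RT_s(n,K_{s+r},n^{1-\eps})=n^{2-\Theta(\eps^2)}$ for all $2\le r\le s$. This includes the classical case of $K_4$-free graphs with independence number less than $n^{1-\eps}$, and it shows that dependent random choice is optimal here up to a constant factor in the exponent of the density. We also prove that for every $k\ge 2$ the number $\RT_s(n,K_{ks+r},n^{1-\eps})$ exceeds the size of the $k$-partite Tur\'an graph by $n^{2-\Theta(\eps^2)}$. The construction uses positive matrices reduced modulo a prime, and its independence number is bounded by Dvir's polynomial method.
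\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

For an integer $s\ge 2$ and a graph $G$, write $\alpha_s(G)$ for the largest size of a set of vertices of $G$ that spans no $K_s$. This is the \emph{$s$-independence number}, and $\alpha_2$ is the usual independence number. The \emph{Ramsey-Tur\'an number} $\RT_s(n,H,f)$ is the largest possible size of an $H$-free graph $G$ on $n$ vertices that satisfies $\alpha_s(G)<f$, and it is $0$ when no such graph exists.

The classical theory deals with $f=o(n)$. Its best known result is
\[
\RT_2(n,K_4,o(n))=\left(\tfrac18+o(1)\right)n^2,
\]
where the upper bound is due to Szemer\'edi~\cite{Sz} and the lower bound comes from the graph that Bollob\'as and Erd\H{o}s~\cite{BE} built on a high-dimensional sphere. For other cliques and other values of $s$ see \cite{EHSS,EHSSS,LRSS} and the survey~\cite{SS}. When $f$ is very small, the issue is whether any such graph exists. This is the Erd\H{o}s-Rogers problem, on which there has been much recent progress~\cite{Br,BJS,MSV}. The values of $f$ at which the leading term of $\RT_2(n,K_t,f)$ changes were studied in~\cite{BHS,BCMM}.

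We are concerned with $f=n^{1-\eps}$ for a fixed $\eps>0$. Sudakov~\cite{Su1,Su2} showed by dependent random choice that in this range a $K_4$-free graph has only $n^{2-\Omega(\eps^2)}$ edges. Bennett and Dudek~\cite{BD} took up the problem for general $s$ and $0<\eps<1/2$. They proved that $\RT_s(n,K_{s+1},n^{1-\eps})$ is close to $n^{2-\eps}$ when $s$ is large, and that $\RT_s(n,K_{2s+1},n^{1-\eps})$ is quadratic. For the cliques in between, that is, for $2\le r\le s$, they obtained
\begin{equation}\label{eq:BD}
\Omega\left(n^{2-\eps/r-\eta}\right)\le \RT_s(n,K_{s+r},n^{1-\eps})\le n^{2-\eps^2/(r-1+2\eps)}.
\end{equation}
Here the lower bound holds for every $\eta>0$, provided that $s$ is large in terms of $r$, $\eps$ and~$\eta$. It corresponds to a random-like graph, in which $r$ vertices have about $n^{1-\eps}$ common neighbors. Thus the loss in the exponent was only known to lie between a multiple of $\eps^2$ and a multiple of $\eps$. Bennett and Dudek singled out as their most interesting open question whether the lower bound in~\eqref{eq:BD} is nearly optimal, and they expected that the upper bound could be improved.

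We determine the order of this loss. We show (Theorem~\ref{thm:lower}) that the upper bound in~\eqref{eq:BD} is attained up to a constant factor in the exponent of the density. For all $2\le r\le s$, all $0<\eps\le 1/16$ and all sufficiently large $n$,
\begin{equation}\label{eq:main}
n^{2-450\eps^2}\le \RT_s(n,K_{s+r},n^{1-\eps})\le n^{2-\eps^2/r}.
\end{equation}
There is no assumption that $s$ is large. In particular,
\[
\RT_2(n,K_4,n^{1-\eps})=n^{2-\Theta(\eps^2)}.
\]
So the question of Bennett and Dudek has a negative answer for every $r\ge2$, and the exponent $\eps^2/(r-1+2\eps)$ can be improved by at most a factor depending on $r$. The loss is linear in $\eps$ for $K_{s+1}$, quadratic for $K_{s+2},\dots,K_{2s}$, and absent from $K_{2s+1}$ on. It also follows that the basic dependent random choice lemma is sharp in the same sense (Corollary~\ref{cor:drc}). Earlier examples limiting that lemma concern graphs of constant density; see~\cite[Section~4]{FS} and~\cite{IJLT}.

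The same exponent governs larger cliques. Let $t_k(n)$ be the number of edges of the $k$-partite Tur\'an graph on $n$ vertices, so that $t_1(n)=0$. We prove (Theorems~\ref{thm:lower} and~\ref{thm:upper}) that for every $k\ge1$, and with $r,s,\eps,n$ as above,
\begin{equation}\label{eq:main2}
t_k(n)+n^{2-450\eps^2}\le \RT_s(n,K_{ks+r},n^{1-\eps})\le t_k(n)+n^{2-\eps^2/r}.
\end{equation}
This covers every clique $K_t$ with $t\ge s+2$ and $t\not\equiv 1\pmod s$. For $s=2$ these are all the even cliques from $K_4$ on.

The closest earlier lower bound that is not random-like is due to Fox, Loh and Zhao~\cite{FLZ}. They analyzed the Bollob\'as-Erd\H{o}s graph quantitatively and showed that $\RT_2(n,K_4,ne^{-x})\ge(1/8-o(1))n^2$ when $x=o(\sqrt{\log n/\log\log n})$, whereas Sudakov~\cite{Su1} had shown that this number is $o(n^2)$ when $x/\sqrt{\log n}\to\infty$. A rough calculation, which we do not use, indicates that retuning that graph for $f=n^{1-\eps}$ gives a loss of order $\eps^2\log(1/\eps)$. The logarithm, like the factor $\log\log n$ above, is the price of discretizing the sphere. Our construction does not use a sphere.

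As in~\cite{BE}, our graph has two halves, and no edge of one half is completely joined to an edge of the other. A vertex is a short integer vector together with a matrix over $\F_q$. Along an edge inside a half, the matrix changes by a multiple of a small positive semidefinite integer matrix of large rank, plus a term of rank one. A positive semidefinite form vanishes only on its kernel. Hence a few equations, which define the edges between the halves, force many linear conditions on each common neighbor of an edge. This use of convexity goes back to Behrend~\cite{Be} and to Ruzsa and Szemer\'edi~\cite{RS}. The main difficulty is to show that every set of polynomially small density contains an edge. For this we walk inside the set by steps of rank one, each supplied by the pigeonhole principle, and arrange that their quadratic variation is the positive matrix we need. The walk is kept alive by a Kakeya-type estimate of Dvir~\cite{Dv}, used in the spirit of the mergers of Dvir and Wigderson~\cite{DW}.

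Section~\ref{sec:prelim} collects the tools. The construction is given in Section~\ref{sec:lower}, and the upper bound in~\eqref{eq:main2} is proved in Section~\ref{sec:upper}. Section~\ref{sec:remarks} describes what remains open.

\section{Preliminaries}\label{sec:prelim}

We write $[L]=\{1,\dots,L\}$ and $\F_q^*=\F_q\setminus\{0\}$. Vectors are columns, and integer vectors and matrices are reduced modulo $q$ whenever they appear in an equation over~$\F_q$. For matrices of the same shape let $\langle A,B\rangle=\tr(A^\top B)$. For a real matrix, $\|A\|$ is the operator norm and $\|A\|_2=\langle A,A\rangle^{1/2}$. Constants hidden in asymptotic notation may depend on all the fixed parameters.

The first tool says that a sparse set cannot contain a large part of a line through many points of a hyperplane. The proof is Dvir's~\cite{Dv}, and we include it because we need this particular form. For a fixed integer $D\ge1$ put
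\[
\sigma(\theta)=\frac{\theta^{D+1}}{2^D(D+1)!}.
\]

\begin{lemma}\label{lem:kakeya}
Let $0<\theta<1$ and let $Z\subseteq\F_q^D\times\F_q^*$ satisfy $|Z|\le\sigma(\theta)q^D(q-1)$. Then there are at most $\theta q^D$ points $w\in\F_q^D$ for which some $u\in\F_q^D$ satisfies
\begin{equation}\label{eq:heavy}
\left|\{c\in\F_q^*:(w+cu,c)\in Z\}\right|\ge\theta(q-1).
\end{equation}
\end{lemma}

\begin{proof}
Let $h=\lceil\theta(q-1)\rceil-1$. The polynomials of degree at most $h$ in $D+1$ variables form a space of dimension
\[
\binom{h+D+1}{D+1}>\frac{(\theta(q-1))^{D+1}}{(D+1)!}\ge|Z|,
\]
so some nonzero polynomial $g(w,c)$ of degree at most $h$ vanishes on $Z$. Since $c\ne0$ on $Z$, we may divide $g$ by a power of $c$ and assume that $g(w,0)$ is not the zero polynomial. If $w$ and $u$ satisfy~\eqref{eq:heavy}, then $g(w+cu,c)$ is a polynomial in $c$ with more than $h$ roots. It is therefore identically zero, and $g(w,0)=0$. By the Schwartz-Zippel lemma this holds for at most $hq^{D-1}<\theta q^D$ points~$w$.
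\end{proof}

The second tool is the graph of Dudek and R\"odl~\cite{DR}, obtained by placing random $s$-partite graphs on the lines of a generalized quadrangle. We need a multipartite version of its Ramsey property.

\begin{lemma}\label{lem:F}
Let $s\ge2$ and let $Q$ be a sufficiently large prime. There is a $K_{s+1}$-free graph $F$ of order $\nu=(Q+1)(Q^2+1)$ such that, whenever $U_1,\dots,U_s\subseteq V(F)$ have size at least $16s\nu/Q$, there are pairwise adjacent vertices $u_1\in U_1,\dots,u_s\in U_s$.
\end{lemma}

\begin{proof}
We use the following facts about a generalized quadrangle of order $(Q,Q)$; see \cite[Chapters~5 and~10]{GR}. It has $\nu$ points and $\nu$ lines, each line has $Q+1$ points, and each point is on $Q+1$ lines. Two points lie on at most one line, and pairwise collinear points all lie on one line. The collinearity graph has the simple eigenvalue $Q(Q+1)$, and its other eigenvalues are $Q-1$ and $-Q-1$.

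For each line $\ell$ choose a uniformly random map $\chi_\ell:\ell\to[s]$, independently for different lines. Join two points of $\ell$ in $F$ if $\chi_\ell$ takes different values on them. Every clique of $F$ lies on a line, so $F$ is $K_{s+1}$-free.

Let $U$ be a set of $\lceil16s\nu/Q\rceil$ points and put $\lambda=(Q+1)|U|/\nu\ge16s$. If $A$ is the point-line incidence matrix, then $AA^\top-(Q+1)I$ is the adjacency matrix of the collinearity graph. So the nontrivial eigenvalues of $AA^\top$ are $2Q$ and $0$, and
\[
\sum_\ell\left(|U\cap\ell|-\lambda\right)^2\le2Q|U|\le2\lambda\nu.
\]
Hence at most $8\nu/\lambda\le\nu/(2s)$ lines meet $U$ in fewer than $\lambda/2$ points. Given $s$ sets $U_1,\dots,U_s$ of this size, at least $\nu/2$ lines therefore contain distinct points $u_1\in U_1,\dots,u_s\in U_s$. On each of these lines the chosen points form a clique with probability at least $s^{-s}$. The probability that none does is at most $(1-s^{-s})^{\nu/2}$. There are only $\exp(O(\nu\log Q/Q))=e^{o(\nu)}$ choices of $U_1,\dots,U_s$, so the union bound finishes the proof.
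\end{proof}

For the upper bound we quote two results. The first is the form of dependent random choice behind~\eqref{eq:BD}. The second is a theorem of Erd\H{o}s~\cite{Er}, with the constant obtained by Bollob\'as and Nikiforov.

\begin{lemma}[{\cite[Corollary~5.2]{BD}}]\label{lem:drc}
Let $r\ge1$ and $0<\eps<1$. Every graph with $n$ vertices and at least $n^{2-\eps^2/(r-1+2\eps)}$ edges has a set of at least $n^{1-\eps}$ vertices, any $r$ of which have at least $n^{1-\eps}$ common neighbors.
\end{lemma}

\begin{lemma}[\cite{BN}]\label{lem:joints}
Let $k\ge2$ and $n>k^8$. Every graph with $n$ vertices and more than $t_k(n)$ edges has an edge that lies in more than $n^{k-1}/k^{k+5}$ copies of $K_{k+1}$.
\end{lemma}

\section{Lower bound on $\RT_s(n,K_{ks+r},n^{1-\eps})$}\label{sec:lower}

We first build a graph $\Gamma$, which is the model for each half, together with a relation $B$ that will give the edges between the halves. We then remove the large cliques from $\Gamma$ by means of Lemma~\ref{lem:F} and assemble the final graph.

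Throughout this section $s\ge2$ and $d\ge1$ are fixed and $L$ is a large integer. Put
\[
D=2d-1,\qquad m=(s-1)d,\qquad M=m^2\,16^m L^2,
\]
and let $q$ be a prime with $D^2M^2<q\le2D^2M^2$. Thus $q=\Theta(L^4)$.

\subsection{Admissible matrices}\label{sec:adm}

Call a $D\times D$ integer matrix $T$ \emph{admissible} if its entries have absolute value at most $M$ and
\[
T=RAR^\top,
\]
where, for some $j$, $R$ is a real $D\times j$ matrix of rank at least $d$ and $A$ is a real $j\times j$ matrix with $\|A-I\|\le1/3$. Such a matrix need not be symmetric, but it behaves like a positive semidefinite matrix of rank more than $D/2$, even after reduction modulo~$q$.

\begin{lemma}\label{lem:adm}
Let $T$ and $T'$ be admissible. Then:
\begin{enumerate}[label=$(\textup{T\alph*})$]
\item\label{T:a} If $b\in[L]^D$ and $b^\top Tb\equiv0\pmod q$, then $b^\top T=0$;
\item\label{T:b} $\langle T,T'\rangle\not\equiv0\pmod q$.
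\end{enumerate}
\end{lemma}

\begin{proof}
Write $T=RAR^\top$ and $T'=R'A'R'^\top$.

\medskip

\textbf{\ref{T:a}:} We have $|b^\top Tb|\le D^2L^2M<q$, so $b^\top Tb=0$ as an integer. On the other hand $b^\top Tb\ge\frac23|R^\top b|^2$. Hence $R^\top b=0$ and $b^\top T=0$.

\medskip

\textbf{\ref{T:b}:} Let $S=R^\top R'$. The column spaces of $R$ and $R'$ have dimension at least $d$ and $2d>D$, so they are not orthogonal, and $S\neq0$. Both $\|AS-S\|_2$ and $\|SA'-S\|_2$ are at most $\|S\|_2/3$. Therefore
\[
\langle T,T'\rangle=\tr(S^\top A^\top SA')=\langle AS,SA'\rangle\ge\left(1-\tfrac13-\tfrac13-\tfrac19\right)\|S\|_2^2>0.
\]
Since also $\langle T,T'\rangle\le D^2M^2<q$, this integer is not divisible by $q$.
\end{proof}

\subsection{The graph $\Gamma$}\label{sec:Gamma}

The vertex set of $\Gamma$ is
\[
P=[L]^D\times\F_q^{D\times D}.
\]
Two vertices $(a,z)$ and $(a',z')$ are adjacent if
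\begin{equation}\label{eq:edge}
z'-z=(a'-a)u^\top+cT
\end{equation}
for some $u\in\F_q^D$, some $c\in\F_q^*$ and some admissible $T$. This relation is symmetric, as we may replace $c$ by $-c$. It has no loops, because $T\not\equiv0\pmod q$ by~\ref{T:b}. The term of rank one is essential: without it, the vertices with $\tr z=0$ would form an independent set of density $1/q$.

\begin{lemma}\label{lem:Gamma}
There is a set $B\subseteq P\times P$ such that:
\begin{enumerate}[label=$(\Gamma\textup{\alph*})$]
\item\label{Gam:a} $|B|=\Omega(|P|^2/L^{14})$;
\item\label{Gam:b} There are no edges $xx'$ and $yy'$ of $\Gamma$ with $\{x,x'\}\times\{y,y'\}\subseteq B$.
\end{enumerate}
Moreover,
\begin{enumerate}[label=$(\Gamma\textup{\alph*})$,start=3]
\item\label{Gam:c} $\alpha_s(\Gamma)=O(|P|/L^d)$.
\end{enumerate}
\end{lemma}

The point of the lemma is that the exponent in~\ref{Gam:a} does not grow with $d$.

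\begin{proof}
\textbf{\ref{Gam:a}:} For $x=(a,z)$ and $y=(b,v)$ in $P$ define
\[
\Phi(x,y)=\left(a^\top b,\ \ b^\top zb,\ \ a^\top va,\ \ \langle z,v\rangle\right)\in[DL^2]\times\F_q^3.
\]
Let $B$ be a largest fiber of $\Phi$. Then $|B|\ge|P|^2/(DL^2q^3)=\Omega(|P|^2/L^{14})$.

\medskip

\textbf{\ref{Gam:b}:} Suppose that $x=(a,z)$, $x'=(a',z')$, $y=(b,v)$ and $y'=(b',v')$ form such a configuration, so that $\Phi$ takes the same value on all four pairs. Put $\Delta_a=a'-a$ and $\Delta_b=b'-b$, and write
\[
z'-z=\Delta_au^\top+cT,\qquad v'-v=\Delta_bu'^\top+c'T'
\]
as in~\eqref{eq:edge}. The first coordinate of $\Phi$ shows that $\Delta_a$ is orthogonal to $b$ and $b'$, and that $\Delta_b$ is orthogonal to $a$ and $a'$. In particular $\Delta_a^\top\Delta_b=0$. The second coordinate gives, in $\F_q$,
\[
0=b^\top(z'-z)b=(b^\top\Delta_a)(u^\top b)+c\,b^\top Tb=c\,b^\top Tb.
\]
By~\ref{T:a} we get $b^\top T=0$. The same argument applies to $b'$, so $\Delta_b^\top T=0$. In the same way the third coordinate gives $\Delta_a^\top T'=0$. Finally, the fourth coordinate gives
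\begin{align*}
0&=\langle z'-z,v'-v\rangle\\
&=(\Delta_a^\top\Delta_b)(u^\top u')+c'\,\Delta_a^\top T'u+c\,\Delta_b^\top Tu'+cc'\langle T,T'\rangle=cc'\langle T,T'\rangle,
\end{align*}
which contradicts~\ref{T:b}.

\medskip

\textbf{\ref{Gam:c}:} Set $\beta_0=1/2$, and for $1\le i\le m$ define
\[
\theta_i=\frac{\beta_{i-1}}{d+3},\qquad\beta_i=\theta_i\,\sigma(\theta_i),\qquad\kappa_i=16^{m-i}.
\]
These numbers depend only on $s$ and $d$, and $\theta_m$ is the smallest of the $\theta_i$. Let $U\subseteq P$ satisfy
\begin{equation}\label{eq:U}
|U|\ge\frac{|P|}{\theta_mL^d}.
\end{equation}
We will show that $U$ contains a copy of $K_s$.

We look for a walk in $U$ whose steps have the form $(a,z)\mapsto(a+\zeta,z+\zeta w^\top)$. The vector $w\in\F_q^D$ is updated after each step by adding a multiple of $\zeta$. For a fixed $w$, such steps are plentiful by the pigeonhole principle. The danger is that the updates might steer us to pairs of a vertex and a vector $w$ from which no step is possible. To prevent this we multiply all the updates by one scalar $c$, and use Lemma~\ref{lem:kakeya} to show that most choices of $c$ are safe.

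A \emph{state} is a triple $(x,w,c)\in U\times\F_q^D\times\F_q^*$. Declare every state to be \emph{$m$-good}. For $i=m,\dots,1$ in turn, say that a state $((a,z),w,c)$ is \emph{$(i-1)$-good} if there are $d$ integer vectors $\zeta$, linearly independent over $\R$, for each of which
\[
x'=(a+\zeta,\ z+\zeta w^\top)\in U\qquad\text{and}\qquad(x',\ w+c\kappa_i\zeta,\ c)\text{ is $i$-good}.
\]

\begin{claim}\label{claim:good}
For $0\le i\le m$, the proportion of states that are not $i$-good is at most~$\beta_i$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{claim:good}]
This is clear for $i=m$. We assume it for some $i\ge1$ and prove it for $i-1$. For $x\in U$ let $Z_x$ be the set of pairs $(w,c)$ such that $(x,w,c)$ is not $i$-good. Call a pair $(x,w)\in U\times\F_q^D$ \emph{blocked} if there is some $u\in\F_q^D$ such that $(w+cu,c)\in Z_x$ for at least $\theta_i(q-1)$ values of $c\in\F_q^*$.

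The average density of the sets $Z_x$ is at most $\beta_i=\theta_i\sigma(\theta_i)$. By Markov's inequality, all but a $\theta_i$-fraction of them have density at most $\sigma(\theta_i)$. Applying Lemma~\ref{lem:kakeya} to these sets, we see that at most a $2\theta_i$-fraction of all pairs $(x,w)$ are blocked.

Now fix $w$, and consider the vertices $x=(a,z)\in U$ for which $(x,w)$ is not blocked. Divide them into classes according to the value of $z-aw^\top$. There are at most $q^{D^2}$ classes. Call a class \emph{small} if it has at most $L^{d-1}$ members. By~\eqref{eq:U}, the small classes contain at most
\[
q^{D^2}L^{d-1}=|P|/L^d\le\theta_i|U|
\]
vertices altogether.

Let $x=(a,z)$ belong to a class that is not small. Each member of this class has the form $x'=(a+\zeta,z+\zeta w^\top)$ and is determined by $\zeta$. An affine subspace of $\R^D$ of dimension at most $d-1$ projects injectively onto some $d-1$ coordinates, so it contains at most $L^{d-1}$ points of $[L]^D$. Hence we can choose $d$ members $x'$ of the class whose vectors $\zeta$ are linearly independent. This choice does not involve~$c$. For each of them the pair $(x',w)$ is not blocked. Taking $u=\kappa_i\zeta$, we find that $(x',w+c\kappa_i\zeta,c)$ is $i$-good for all but a $\theta_i$-fraction of the values of $c$. Consequently $(x,w,c)$ is $(i-1)$-good for all but a $d\theta_i$-fraction of the values of $c$.

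In total, the proportion of states that are not $(i-1)$-good is at most $2\theta_i+\theta_i+d\theta_i=\beta_{i-1}$.
\end{proof}

Since $\beta_0<1$, there is a $0$-good state $(x_0,w_0,c)$. Starting from it, we choose vectors $\zeta_1,\dots,\zeta_m$ and $i$-good states $(x_i,w_i,c)$, with $x_i=(a_i,z_i)\in U$, such that
\[
a_i=a_{i-1}+\zeta_i,\qquad z_i=z_{i-1}+\zeta_iw_{i-1}^\top,\qquad w_i=w_{i-1}+c\kappa_i\zeta_i.
\]
At each step there are $d$ independent candidates for $\zeta_i$, so we may take $\zeta_i$ outside the span of the preceding $d-1$ vectors (or of all the preceding vectors, if $i<d$). Then any $d$ consecutive vectors $\zeta_i$ are linearly independent.

We claim that $x_i$ and $x_j$ are adjacent whenever $j-i\ge d$. For $i<l\le j$ we have $w_{l-1}=w_j-c\sum_{h=l}^j\kappa_h\zeta_h$. Therefore
\[
z_j-z_i=\sum_{l=i+1}^j\zeta_lw_{l-1}^\top=(a_j-a_i)w_j^\top-cT,\qquad\text{where}\quad T=\sum_{i<l\le h\le j}\kappa_h\zeta_l\zeta_h^\top.
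\]
It remains to check that $T$ is admissible. The entries of each $\zeta_l$ have absolute value at most $L$, so $T$ is an integer matrix with entries of absolute value at most $m^216^mL^2=M$. Put $\eta_l=4^{m-l}\zeta_l$. Then $\kappa_h\zeta_l\zeta_h^\top=4^{-(h-l)}\eta_l\eta_h^\top$. So $T=RAR^\top$, where $R$ has columns $\eta_{i+1},\dots,\eta_j$ and
\[
A=I+\tfrac14J+\tfrac1{16}J^2+\cdots,
\]
with $J$ the matrix that has ones just above the diagonal and zeros elsewhere. As $\|J\|\le1$, we have $\|A-I\|\le1/3$. As $j-i\ge d$, the rank of $R$ is at least $d$. Thus $T$ is admissible and~\eqref{eq:edge} holds with $u=w_j$ and the scalar $-c$.

Since $\Gamma$ has no loops, the vertices $x_0,x_d,x_{2d},\dots,x_{(s-1)d}$ are distinct, and they form a copy of $K_s$ in $U$.
\end{proof}

\subsection{The graph $G$}\label{sec:G}

The graph $\Gamma$ may contain large cliques. We destroy them by taking a product with the graph of Lemma~\ref{lem:F}, which is much smaller than $\Gamma$ when $d$ is large.

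\begin{lemma}\label{lem:G}
There is a graph $G$ of order $N=O(L^{16d^2-11d+3})$ with a vertex partition $X\cup Y$ such that:
\begin{enumerate}[label=$(\textup{G\alph*})$]
\item\label{G:a} $G[X]$ and $G[Y]$ are $K_{s+1}$-free and have $s$-independence number $O(N/L^d)$;
\item\label{G:b} $G$ is $K_{s+2}$-free;
\item\label{G:c} $G$ has $\Omega(N^2/L^{14})$ edges.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose a prime $Q$ with $L^d\le Q\le2L^d$, and let $F$ be the graph of order $\nu=O(L^{3d})$ given by Lemma~\ref{lem:F}. Let $X$ and $Y$ be disjoint copies of $P\times V(F)$. Two vertices $(x,f)$ and $(x',f')$ of the same half are adjacent if $xx'\in E(\Gamma)$ and $ff'\in E(F)$. A vertex $(x,f)\in X$ is adjacent to $(y,g)\in Y$ if $(x,y)\in B$. The order of $G$ is
\[
N=2\nu L^Dq^{D^2}=O\big(L^{3d+D+4D^2}\big)=O\big(L^{16d^2-11d+3}\big).
\]

\medskip

\textbf{\ref{G:a}:} A clique in one half projects to a clique of the same size in $F$, so it has at most $s$ vertices. Now let $W$ be a $K_s$-free subset of one half. Let $U$ be the set of $x\in P$ for which the fiber $\{f:(x,f)\in W\}$ has at least $16s\nu/Q$ elements. If $U$ contained a copy of $K_s$ in $\Gamma$, then Lemma~\ref{lem:F}, applied to the $s$ fibers, would give a copy of $K_s$ in $W$. So $|U|\le\alpha_s(\Gamma)$, and by~\ref{Gam:c},
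\[
|W|\le\alpha_s(\Gamma)\,\nu+|P|\cdot16s\nu/Q=O(N/L^d).
\]

\medskip

\textbf{\ref{G:b}:} By~\ref{Gam:b}, no clique has two vertices in $X$ and two vertices in $Y$. Together with~\ref{G:a}, this shows that a clique has at most $s+1$ vertices.

\medskip

\textbf{\ref{G:c}:} There are $|B|\nu^2$ edges between $X$ and $Y$, and the bound follows from~\ref{Gam:a}.
\end{proof}

\subsection{Deriving the lower bound}\label{sec:derive}

\begin{theorem}\label{thm:lower}
Let $k\ge1$, $r\ge2$, $s\ge2$ and $0<\eps\le1/16$. Then for all sufficiently large $n$,
\[
\RT_s(n,K_{ks+r},n^{1-\eps})\ge t_k(n)+n^{2-450\eps^2}.
\]
\end{theorem}

\begin{proof}
Put
\[
d=\left\lfloor\frac1{16\eps}\right\rfloor\qquad\text{and}\qquad L=\left\lceil n^{\eps/d}\log n\right\rceil,
\]
and let $G$ be given by Lemma~\ref{lem:G}. Since $16d^2-11d+3<16d^2\le d/\eps$, the order of $G$ satisfies $N=o(n)$.

Take the $k$-partite Tur\'an graph on $n$ vertices, with parts $V_1,\dots,V_k$. On $V_1$ place a blow-up of $G$, in which each vertex is replaced by an independent set of size $\lfloor|V_1|/N\rfloor$ or $\lceil|V_1|/N\rceil$ and each edge by a complete bipartite graph. On each of the other parts place such a blow-up of the disjoint union of $G[X]$ and $G[Y]$.

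Blowing up does not change the clique number. By~\ref{G:a} and~\ref{G:b}, every clique of the resulting graph has at most $(s+1)+(k-1)s<ks+r$ vertices. A $K_s$-free set in a blow-up projects to a $K_s$-free set in the original graph. Applying~\ref{G:a} to each of the $2k$ blown-up halves, we see that the $s$-independence number is $O(n/L^d)=o(n^{1-\eps})$. Finally, by~\ref{G:c} the number of edges inside $V_1$ is
\[
\Omega(n^2/L^{14})=n^{2-14\eps/d-o(1)}.
\]
Since $d>1/(32\eps)$, we have $14\eps/d<448\eps^2$, and the theorem follows.
\end{proof}

In a $K_4$-free graph the common neighbors of an edge form an independent set. So the case $k=1$, $r=s=2$ shows that Lemma~\ref{lem:drc} is sharp up to a constant factor in the exponent of the density.

\begin{corollary}\label{cor:drc}
Let $0<\eps\le1/16$. For all sufficiently large $n$ there is a graph with $n$ vertices and at least $n^{2-450\eps^2}$ edges in which every set of at least $n^{1-\eps}$ vertices contains two vertices with fewer than $n^{1-\eps}$ common neighbors.
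\end{corollary}

\section{Upper bound on $\RT_s(n,K_{ks+r},n^{1-\eps})$}\label{sec:upper}

For $k=1$ the upper bound in~\eqref{eq:main2} follows from~\eqref{eq:BD}. We reduce the general case to this one by Lemma~\ref{lem:joints} and a standard variant of dependent random choice (see~\cite{FS}), in which we sample cliques instead of vertices.

Let $G$ be a graph with $V(G)\subseteq[n]$, where $n\ge2$. An \emph{ordered $j$-clique} is a sequence of $j$ pairwise adjacent vertices. For a nonempty set $S\subseteq V(G)$, let $\pi_j(S)$ be the number of ordered $j$-cliques in the common neighborhood of $S$, divided by $n^j$.

\begin{lemma}\label{lem:sample}
Let $b,h,j$ be positive integers and let $\rho>0$. Let $\mathcal S$ be a family of at most $n^2$ nonempty subsets of $V(G)$ such that $\pi_j(S)\ge\rho$ for all $S\in\mathcal S$, and suppose that $|\mathcal S|\rho^h\ge1$. Then some set $U\subseteq V(G)$ contains at least $|\mathcal S|\rho^h/2$ members of $\mathcal S$ and satisfies $\pi_j(S)\ge n^{-(b+3)/h}$ for every $b$-element set $S\subseteq U$.
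\end{lemma}

\begin{proof}
Choose $h$ elements of $[n]^j$ uniformly and independently. If they are all ordered $j$-cliques, let $U$ be the set of vertices adjacent to all their entries. Otherwise let $U=\emptyset$. A nonempty set $S$ is contained in $U$ with probability $\pi_j(S)^h$. Let $X$ count the members of $\mathcal S$ in $U$, and let $Y$ count the $b$-element sets $S\subseteq U$ with $\pi_j(S)<n^{-(b+3)/h}$. Then
\[
\E(X-n^2Y)\ge|\mathcal S|\rho^h-1/n\ge|\mathcal S|\rho^h/2.
\]
Fix an outcome in which $X-n^2Y\ge|\mathcal S|\rho^h/2$. Since $X\le n^2$, it has $Y=0$.
\end{proof}

\begin{lemma}\label{lem:cliques}
Let $s\ge2$ and $0<\eps<1$. For every $j\ge1$ there is $\xi_j>0$ such that the following holds for large $n$. If $G$ has at most $n$ vertices, $\alpha_s(G)<n^{1-\eps}$, and $G$ has at least $n^{j-\xi_j}$ ordered $j$-cliques, then $G$ contains $K_{js}$.
\end{lemma}

\begin{proof}
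We may take $\xi_1=\eps$. Given $\xi_j$, let $h=\lceil(s+3)/\xi_j\rceil$ and $\xi=\xi_{j+1}=\eps/(2h+2)$. Suppose that $G$ has at least $n^{j+1-\xi}$ ordered $(j+1)$-cliques. Then $\sum_v\pi_j(\{v\})\ge n^{1-\xi}$, so at least $n^{1-\xi}/2$ vertices $v$ satisfy $\pi_j(\{v\})\ge n^{-\xi}/2$. Apply Lemma~\ref{lem:sample} to these singletons, with $b=s$. We obtain a set $U$ of size $\Omega(n^{1-\eps/2})$, which must contain a copy of $K_s$. The common neighborhood of this copy has at least $n^{j-\xi_j}$ ordered $j$-cliques, so by induction it contains $K_{js}$. Hence $G$ contains $K_{(j+1)s}$.
\end{proof}

\begin{theorem}\label{thm:upper}
Let $k\ge1$, $2\le r\le s$ and $0<\eps<1/2$. Then for all sufficiently large $n$,
\[
\RT_s(n,K_{ks+r},n^{1-\eps})\le t_k(n)+n^{2-\eps^2/r}.
\]
\end{theorem}

\begin{proof}
By~\eqref{eq:BD} we may assume that $k\ge2$. Let $G$ be a graph on $[n]$ with $\alpha_s(G)<n^{1-\eps}$ and more than $t_k(n)+n^{2-\eps^2/r}$ edges. As long as more than $t_k(n)$ edges remain, delete an edge given by Lemma~\ref{lem:joints}. The deleted edges form a family $\mathcal S$ of size at least $n^{2-\eps^2/r}$, and in the original graph each $S\in\mathcal S$ satisfies $\pi_{k-1}(S)\ge k^{-k-5}$.

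Apply Lemma~\ref{lem:sample} to $G$ and $\mathcal S$ with $j=k-1$, $b=s+r$ and $h=\lceil(s+r+3)/\xi_{k-1}\rceil$. We obtain a set $U$ that spans $\Omega(n^{2-\eps^2/r})$ edges, and in which every set $S$ of $s+r$ vertices has $\pi_{k-1}(S)\ge n^{-\xi_{k-1}}$.

Since $r-1+2\eps<r$, Lemma~\ref{lem:drc} applies to the graph on $[n]$ formed by the edges of $G[U]$. It gives a set $W$ of at least $n^{1-\eps}$ vertices, any $r$ of which have at least $n^{1-\eps}$ common neighbors in that graph. In particular $W\subseteq U$. The set $W$ contains $K_s$, and hence $K_r$. The common neighborhood of this $K_r$ inside $U$ again contains $K_s$. Thus $U$ contains a copy of $K_{s+r}$. By Lemma~\ref{lem:cliques}, the common neighborhood of this copy contains $K_{(k-1)s}$, and so $G$ contains $K_{ks+r}$.
\end{proof}

\section{Concluding remarks}\label{sec:remarks}

Our results give the order of the loss in the exponent, but not its exact value. The constant $450$ has not been optimized, and Theorem~\ref{thm:lower} improves on the lower bound in~\eqref{eq:BD} only when $\eps$ is small in terms of $r$. It would be very interesting to decide whether $\RT_2(n,K_4,n^{1-\eps})=n^{2-(c+o(1))\eps^2}$ for some constant $c$, where first $n\to\infty$ and then $\eps\to0$. By~\eqref{eq:BD} such a constant would be at least $1$.

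The constant in our lower bound is independent of $r$ and $s$, while the upper bound loses only $\eps^2/r$. Our graph is $K_{s+2}$-free, so it makes no use of the extra room available for larger $r$. We do not know whether the loss is $\Theta(\eps^2/r)$ with absolute constants.

Finally, the constants $\theta_i$ in the proof of~\ref{Gam:c} decay very quickly, so $n$ has to be very large in terms of $1/\eps$. For this reason, and because $B$ has density tending to zero, the construction does not close the gap between $\sqrt{\log n/\log\log n}$ and $\sqrt{\log n}$ in the results of~\cite{FLZ} and~\cite{Su1} on $K_4$-free graphs of constant density. Theorem~\ref{thm:lower} shows that the corresponding logarithmic factor is absent when the independence number is polynomially small, which suggests that $\sqrt{\log n}$ is the correct threshold.

\begin{thebibliography}{99}

\bibitem{BCMM} J.~Balogh, C.~Chen, G.~McCourt, and C.~Murley, \emph{Ramsey-Tur\'an problems with small independence numbers}, arXiv:2207.10545.

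\bibitem{BHS} J.~Balogh, P.~Hu, and M.~Simonovits, \emph{Phase transitions in Ramsey-Tur\'an theory}, J. Combin. Theory Ser. B \textbf{114} (2015), 148--169.

\bibitem{Be} F.~A.~Behrend, \emph{On sets of integers which contain no three terms in arithmetical progression}, Proc. Nat. Acad. Sci. U.S.A. \textbf{32} (1946), 331--332.

\bibitem{BD} P.~Bennett and A.~Dudek, \emph{On the Ramsey-Tur\'an number with small $s$-independence number}, J. Combin. Theory Ser. B \textbf{122} (2017), 690--718; arXiv:1510.03950.

\bibitem{BE} B.~Bollob\'as and P.~Erd\H{o}s, \emph{On a Ramsey-Tur\'an type problem}, J. Combin. Theory Ser. B \textbf{21} (1976), 166--168.

\bibitem{BN} B.~Bollob\'as and V.~Nikiforov, \emph{Joints in graphs}, Discrete Math. \textbf{308} (2008), 9--19; arXiv:math/0410217.

\bibitem{Br} D.~Brada\v{c}, \emph{Off-diagonal Ramsey numbers}, arXiv:2605.28793.

\bibitem{BJS} D.~Brada\v{c}, O.~Janzer, and R.~Sarkar, \emph{On the asymptotics of the Erd\H{o}s-Rogers function}, arXiv:2609.37987.

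\bibitem{DR} A.~Dudek and V.~R\"odl, \emph{On $K_s$-free subgraphs in $K_{s+k}$-free graphs and vertex Folkman numbers}, Combinatorica \textbf{31} (2011), 39--53.

\bibitem{Dv} Z.~Dvir, \emph{On the size of Kakeya sets in finite fields}, J. Amer. Math. Soc. \textbf{22} (2009), 1093--1097.

\bibitem{DW} Z.~Dvir and A.~Wigderson, \emph{Kakeya sets, new mergers, and old extractors}, SIAM J. Comput. \textbf{40} (2011), 778--792.

\bibitem{Er} P.~Erd\H{o}s, \emph{On the number of complete subgraphs and circuits contained in graphs}, \v{C}asopis P\v{e}st. Mat. \textbf{94} (1969), 290--296.

\bibitem{EHSSS} P.~Erd\H{o}s, A.~Hajnal, M.~Simonovits, V.~T.~S\'os, and E.~Szemer\'edi, \emph{Tur\'an-Ramsey theorems and $K_p$-independence numbers}, Combin. Probab. Comput. \textbf{3} (1994), 297--325.

\bibitem{EHSS} P.~Erd\H{o}s, A.~Hajnal, V.~T.~S\'os, and E.~Szemer\'edi, \emph{More results on Ramsey-Tur\'an type problems}, Combinatorica \textbf{3} (1983), 69--81.

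\bibitem{FLZ} J.~Fox, P.-S.~Loh, and Y.~Zhao, \emph{The critical window for the classical Ramsey-Tur\'an problem}, Combinatorica \textbf{35} (2015), 435--476.

\bibitem{FS} J.~Fox and B.~Sudakov, \emph{Dependent random choice}, Random Structures Algorithms \textbf{38} (2011), 68--99.

\bibitem{GR} C.~Godsil and G.~Royle, \emph{Algebraic graph theory}, Graduate Texts in Mathematics, vol.~207, Springer, New York, 2001.

\bibitem{IJLT} S.~Im, S.~Jiang, H.~Liu, and T.~Tran, \emph{Graph with any rational density and no rich subsets of linear size}, arXiv:2402.13825.

\bibitem{LRSS} H.~Liu, C.~Reiher, M.~Sharifzadeh, and K.~Staden, \emph{Geometric constructions for Ramsey-Tur\'an theory}, arXiv:2103.10423.

\bibitem{MSV} R.~Morris, J.~Sahasrabudhe, and J.~Verstra\"ete, \emph{On the Erd\H{o}s-Rogers function}, arXiv:2607.16118.

\bibitem{RS} I.~Z.~Ruzsa and E.~Szemer\'edi, \emph{Triple systems with no six points carrying three triangles}, Combinatorics (Keszthely, 1976), Colloq. Math. Soc. J\'anos Bolyai, vol.~18, 1978, pp.~939--945.

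\bibitem{SS} M.~Simonovits and V.~T.~S\'os, \emph{Ramsey-Tur\'an theory}, Discrete Math. \textbf{229} (2001), 293--340.

\bibitem{Su1} B.~Sudakov, \emph{A few remarks on Ramsey-Tur\'an-type problems}, J. Combin. Theory Ser. B \textbf{88} (2003), 99--106.

\bibitem{Su2} B.~Sudakov, \emph{A new lower bound for a Ramsey-type problem}, Combinatorica \textbf{25} (2005), 487--498.

\bibitem{Sz} E.~Szemer\'edi, \emph{On graphs containing no complete subgraph with $4$ vertices} (in Hungarian), Mat. Lapok \textbf{23} (1972), 113--116.

\end{thebibliography}

\end{document}
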